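# Uncoupled Learning of Nash Equilibrium in Non-Square Bimatrix Games via Zero-sum Deformations

Claude

*Autonomous unpublished manuscript*

## Abstract

A learning dynamic is *uncoupled* if no player uses the payoffs of another. Hart and Mas-Colell showed that such dynamics need not reach a Nash equilibrium, even a unique one. Their finite example has three players, and their proof assumes that the equilibrium is a hyperbolic sink. This leaves open whether uncoupledness itself prevents convergence in two-player finite games.

We show that it does not when the players have different numbers of strategies. For all $3\le m<n$, we construct one uncoupled dynamic under which the equilibrium is globally asymptotically stable in *every* $m\times n$ game with a unique Nash equilibrium. The dynamic is Lipschitz, deterministic and autonomous, and its only state is the current pair of mixed strategies. No genericity is assumed. In square games, the same construction covers every unique equilibrium that is not completely mixed, and one extra dominated strategy removes this exception.

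## 1 Introduction

A common justification of Nash equilibrium is that players will find it by adjusting their behavior over time. Any such justification must respect what the players know. In this paper we study the most basic restriction, that each player knows only her own payoffs, in the most basic setting, that of bimatrix games. Proofs omitted from the main text are given in the appendix.

**Uncoupled Dynamics.** In the model of Hart and Mas-Colell [8], the players move their mixed strategies according to an autonomous differential equation. The velocity of a player may depend in any way on the current profile and on her own payoff function. There is no clock, memory or randomization. They gave two families of games with unique equilibria on which no such dynamic converges. One has two players, but convex strategy sets and payoffs that are not multilinear. The other consists of three-player games near an example of Jordan [12]. In both, the dynamic is assumed to be $C^1$, with all eigenvalues at the equilibrium in the open left half-plane.

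**Volume and Two-Player Games.** Their argument for finite games is about volume. Uncoupledness forces zero divergence at a mixed equilibrium, whereas a hyperbolic sink contracts volume. The same computation applies to two players (Proposition 3), but there it does not decide convergence. For example, the Brown–von Neumann–Nash (BNN) dynamic [4] converges in matching pennies, though not exponentially fast.

Convergence is known in special classes, such as zero-sum games, potential games and nondegenerate $2\times n$ games [1]. Failure is known for particular dynamics, starting with Shapley's example [16]. To our knowledge, the general question has remained unanswered:

> *Can a single uncoupled dynamic reach the equilibrium, from every starting point, in all bimatrix games of a given size that have a unique equilibrium?*

**Our Contributions.** We answer it affirmatively for non-square games.

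*Non-square games.* For $3\le m<n$ there is such a dynamic, and the equilibrium is also Lyapunov stable (Theorem 1). The payoffs are arbitrary real numbers, and the game may be degenerate. The construction rests on three ideas.

– Each player privately deforms her payoffs into those of a zero-sum game near each point that could be the equilibrium. The index theorem guarantees that the two players choose the *same* zero-sum game at the true equilibrium (Lemmas 2 and 4).

– Player 1's matrix can be deformed to one of finitely many standard matrices without changing which supports are possible in equilibrium (Lemma 5). Player 1 displays the name of this standard matrix in her mixed strategy.

– The smallest coordinate of Player 2's strategy serves as a *height*. We first build a dynamic in which the height rises until the state reaches a curve of rest points. One end of this curve is the equilibrium. We then add a slow descent along it.

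*Square games.* For $n\times n$ games with $n\ge3$, the construction handles every unique equilibrium that is not completely mixed. A second, simple dynamic handles the completely mixed ones. If Player 2 is given one extra dominated strategy, a single dynamic handles both (Corollary 12).

We do not decide whether one dynamic suffices for square games without this extra strategy. We also do not treat the case where the smaller player has only two strategies. Our result is an existence theorem: the vector fields are Lipschitz rather than $C^1$, and we claim neither efficiency nor continuity in the payoffs.

**Further Related Work.** Earlier ways around [8] enlarge the model. Shamma and Arslan [15] and Toonsi and Shamma [18] add auxiliary state variables and obtain local convergence. Hart and Mas-Colell [9] and Foster and Young [6] use randomization and recall. Milionis et al. [13], Biggar et al. [2] and Wang [20] study the existence and complexity of convergent dynamics when the update may depend on the whole game.

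Several of our ingredients are not new. Replacing a completely mixed game by an auxiliary zero-sum game with the same equilibrium is a device that we recall from the discussion in [8]. The Lyapunov function for BNN is classical; see Hofbauer and Sandholm [10]. Passing payoff information through play is familiar from the communication view of learning [7]. The difficulty here is to do so in a continuous flow, with no memory, unknown supports and an arbitrary initial state.

## 2 Preliminary

We write $|\cdot|$ for the Euclidean norm, $e_i$ for the unit vectors and $a_+=\max\{a,0\}$. Differential relations for Lipschitz functions along orbits are meant for almost every time.

**Bimatrix Games.** An $m\times n$ game is a pair $(A,B)$, with mixed strategy simplices $X\subset\mathbb R^m$ and $Y\subset\mathbb R^n$. For a set $I$ of pure strategies, $\Delta(I)$ is the corresponding face and $u_I$ is its barycenter. The vector $\mathbf 1_{-I}$ is the indicator of the complement of $I$. We let $T_I$ be the space of vectors supported on $I$ whose entries sum to zero, and $P_I$ the orthogonal projection onto $T_I$.

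A *support pair* is a pair $c=(I,J)$ of nonempty sets $I\subseteq[m]$ and $J\subseteq[n]$ with $|I|=|J|$. We put
$$A_c=P_IA|_{T_J},\qquad B_c=P_IB|_{T_J}.$$
These are the $I\times J$ blocks modulo matrices of the form $(u_i+v_j)$, which are called trivial in [5]. We identify $T_J$ with $T_I$ through the order-preserving bijection $J\to I$, so that determinants make sense. They equal $1$ when $|I|=1$.

We call $c$ a *candidate of $A$* if $A_c$ is invertible and some $p\in Y$ has support $J$ and $\arg\max Ap=I$. This point is unique, and we denote it by $p_c(A)$. Likewise, $c$ is a *candidate of $B$* if $B_c$ is invertible and some $q=q_c(B)\in X$ has support $I$ and $\arg\max B^{\mathsf T}q=J$. For a map $a:Y\to\mathbb R^m$, and in particular for a matrix, let
$$E_c(a)=\{w\in\Delta(J): I\subseteq\arg\max a(w)\}.$$
If $c$ is a candidate of $A$, then $E_c(A)=\{p_c(A)\}$.

**Uncoupled Dynamics.** We use the model of [8], without the assumptions on derivatives.

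**Definition 1.** An *uncoupled dynamic* assigns to each $A$ a Lipschitz map $F_A:X\times Y\to\mathbb R^m$, and to each $B$ a Lipschitz map $G_B:X\times Y\to\mathbb R^n$, such that $X\times Y$ is forward invariant under
$$\dot x=F_A(x,y),\qquad \dot y=G_B(x,y).$$
It is *Nash-convergent* on a family of games with unique equilibria if, in each of them, the equilibrium is Lyapunov stable and every orbit converges to it.

Let $\mathcal U_{m,n}$ be the family of $m\times n$ games that have a unique Nash equilibrium, in which Player 2 leaves at least one strategy unused.

**Theorem 1.** *For $m\ge3$ and $n\ge2$, there is an uncoupled dynamic that is Nash-convergent on $\mathcal U_{m,n}$. If $m<n$, this family consists of all $m\times n$ games with a unique Nash equilibrium.*

The second sentence follows from the next lemma, which collects known facts [11, 14, 17].

**Lemma 2.** *Let $(x^*,y^*)$ be the unique equilibrium of $(A,B)$, with supports $c=(I,J)$. Then:*

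1. *$|I|=|J|$, and $c$ is a candidate of both matrices, with $p_c(A)=y^*$ and $q_c(B)=x^*$;*
2. *every nearby game has a unique equilibrium, and $\det A_c$ and $\det(-B_c)$ have the same sign;*
3. *$E_{c'}(A)=\emptyset$ for every candidate $c'\ne c$ of $B$.*

The volume argument of [8] shows that Theorem 1 cannot be achieved with hyperbolic sinks.

**Proposition 3.** *Suppose that an uncoupled dynamic is Nash-convergent on $\mathcal U_{m,n}$. If, in some game of this family, the equilibrium is not pure and the field is differentiable there, then its Jacobian has an eigenvalue with non-negative real part.*

**The BNN Field.** For a mixed strategy $x$ and a payoff vector $a$, put
$$\xi_i=(a_i-\langle x,a\rangle)_+,\qquad N(x,a)=\sum_i\xi_i\,(e_i-x).$$
Then $\langle a,N(x,a)\rangle=|\xi|^2$. Hence $N(x,a)=0$ if and only if $\operatorname{supp}x\subseteq\arg\max a$.

## 3 Construction of the Dynamic

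In Section 3.1 we present two tools and an example. In Section 3.2 we define the rules of the two players.

### 3.1 Tools

**First Tool: Zero-sum Models.** For each support pair $c$, let $\Theta_c^+:T_J\to T_I$ be the identification above. If $|I|\ge2$, let $\Theta_c^-$ be its composition with the swap of the first two coordinates of $I$. These are isometries of determinant $\pm1$. We extend them by zero on $T_J^\perp$.

Given $\Theta=\Theta_c^\pm$, $q\in\Delta(I)$ and $p\in\Delta(J)$, the *model payoffs* at $(x,w)\in X\times Y$ are
$$a(w)=\Theta(w-p)-\mathbf 1_{-I},\qquad b(x)=-\Theta^{\mathsf T}(x-q)-\mathbf 1_{-J}.$$
For $\kappa\in[0,1]$, the *model system* is
$$\dot x=\kappa N(x,a(w))+(1-\kappa)(q-x),\qquad \dot w=\kappa N(w,b(x))+(1-\kappa)(p-w).\tag{1}$$
Let $\xi$ and $\zeta$ be the vectors of positive excess payoffs in the two BNN terms. Put $V_0=|\xi|^2+|\zeta|^2$ and $D=|(x-q,\,w-p)|$.

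**Lemma 4.** *Suppose that the coordinates of $q$ on $I$ and of $p$ on $J$ are at least $1/L$. There are $\alpha,C,r>0$, depending only on $L,m,n$, such that:*

1. *$\alpha D^2\le V_0\le CD^2$ on $X\times Y$;*
2. *if $D\le r$, then $\xi$ is supported on $I$ and $\zeta$ on $J$;*
3. *along (1), $\dot V_0\le-\alpha V_0^{3/2}$ if $D\le r$, and everywhere if $\kappa=1$.*

At a candidate $c$, Player 1 will use the sign of $\det A_c$ to select $\Theta_c^\pm$, and Player 2 will use the sign of $\det(-B_c)$. We write $\Theta_c$ for the selected map. By Lemma 2, the two selections agree at the equilibrium.

**Second Tool: Finitely Many Types.** From now until Corollary 12, we consider only support pairs with $J\ne[n]$. Thus $\Delta(J)\subseteq\partial Y$.

For each such $c$, record whether $E_c(A)$ is empty, whether $c$ is a candidate of $A$, and the sign of $\det A_c$. These data partition the matrices into finitely many semialgebraic sets. We call their connected components *types*. There are finitely many types, and any two matrices of one type are joined within it by a semialgebraic path [3, Chapter 2]. Such a path has finite length, so it has a Lipschitz parametrization. We fix a representative $A^k$ of each type $k$, and put $p_c^k=p_c(A^k)$.

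**Definition 2.** Consider maps $a_s:Y\to\mathbb R^m$ for $s\in[0,1]$, together with points $p_c(s)\in\Delta(J)$ for the candidates $c$ of $A^k$. This family is *$L$-regular of type $k$* if the following hold.

- **(R1)** $|a_s(w)|\le L$, and the maps $(s,w)\mapsto a_s(w)$ and $s\mapsto p_c(s)$ are $L$-Lipschitz.
- **(R2)** The coordinates of $p_c(s)$ on $J$ are at least $1/L$, and
$$a_s(w)=\Theta_c(w-p_c(s))-\mathbf 1_{-I}\qquad\text{whenever } |w-p_c(s)|\le1/L.$$
- **(R3)** For $w\in\Delta(J)$, the gap $\max_i a_s(w)_i-\min_{i\in I}a_s(w)_i$ is at least $|w-p_c(s)|/L$ if $c$ is a candidate of $A^k$. It is at least $1/L$ if $E_c(A^k)=\emptyset$.

**Lemma 5.** *One can choose a map $a^k$ for each type $k$ so that the following holds. For every $A$ of type $k$, there are $L=L_A\ge1$ and an $L$-regular family of type $k$ with*
$$p_c(0)=p_c(A),\qquad p_c(1)=p_c^k,\qquad a_1=a^k.$$

**A Simple Example.** Take Shapley's game, in which $A$ is the $3\times3$ identity and $B$ is a cyclic permutation matrix. Append a fourth column that is strictly dominated for Player 2. At the equilibrium supports $c=([3],[3])$, the map $A_c$ is the identity and $B_c$ is a rotation by $120^\circ$. Gradient play with the true payoffs has eigenvalues $\pm e^{\pm i\pi/3}$ on this face, so it is unstable. However, $\det A_c=\det(-B_c)=1$. Both players therefore select $\Theta_c^+$ without communicating, and by Lemma 4 their model system is asymptotically stable.

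### 3.2 The Two Rules

**Height and Direction.** Let $u$ be the barycenter of $Y$. For $y\in Y$, define
$$h=n\min_jy_j,\qquad \bar h=\min\{h,\tfrac12\},\qquad w=\frac{y-\bar hu}{1-\bar h}\in Y.$$
These are Lipschitz functions of $y$, and both players observe them. When $h\le\frac12$, the smallest coordinates of $y$ are exactly the zero coordinates of $w$.

We use the ramps
$$\phi_i(h)=\min\{1,(10h-i)_+\}\quad(i=0,\dots,4),\qquad \kappa=1-\phi_1.$$
The ramp $\phi_i$ rises from $0$ to $1$ on the interval $[\frac i{10},\frac{i+1}{10}]$. Their roles are as follows.

| Ramp | What changes as the height rises |
|---|---|
| $\phi_0$ | Player 2's private target is replaced by a standard one |
| $\phi_1$ | zero-sum play is replaced by straight-line motion |
| $\phi_2$ | the Lyapunov function used in the analysis changes |
| $\phi_3$ | Player 1 moves to a point that names her type |
| $\phi_4$ | Player 2 reacts to that name |

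**Public Data.** The following choices depend only on $m$ and $n$. Let $\mathcal P\subset\partial Y$ be the finite set of all the points $p_c^k$.

- Choose a Lipschitz map $g:Y\to Y$ that equals $p$ near each $p\in\mathcal P$.
- For each type $k$, choose a Lipschitz map $g_k:Y\to X$ that equals $u_{\arg\max a^k(p)}$ near each $p\in\mathcal P$.
- Choose *code points* $x^k\in X$ such that, for $k\ne k'$, the difference $x^k-x^{k'}$ is not a scalar multiple of any $u_I-u_{I'}$. Since $m\ge3$, distinct points on a segment of generic direction will do.

**Player 1.** An *$L$-schedule of type $k$* is an $L$-regular family $(a_h,p_c(h))$, indexed by the height, that equals $(a^k,p^k_c)$ for $h\ge\frac1{10}$. For fixed $L$, the $L$-schedules form a compact set in the uniform norm, by the Arzelà–Ascoli theorem. A schedule defines the field
$$F=\kappa\,N(x,a_h(w))+(1-\kappa)\big((1-\phi_3)\,g_k(w)+\phi_3\,x^k-x\big).\tag{2}$$

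Given $A$, Player 1 takes the family of Lemma 5 and substitutes $s=\min\{1,10L_Ah\}$. This is a $10L_A^2$-schedule, and $F_A$ is its field. The constant $L_A$ is unbounded as $A$ varies. The substitution confines this lack of uniformity to small heights.

**Observation 6.** *For every $\tau>0$ there is $L(\tau)$ such that, for every $A$, Player 1's schedule agrees with an $L(\tau)$-schedule at all heights $h\ge\tau$.*

*Proof.* If $10L_A\tau\ge1$, it agrees there with the constant schedule $(a^k,p_c^k)$, and there are only finitely many of these. Otherwise $10L_A^2\le\tau^{-2}$. ∎

**Player 2.** Fix $B$. We call a type $k$ *compatible* if there is a candidate $c(k)$ of $B$ with two properties:

- $c(k)$ is a candidate of $A^k$, and $\det A^k_{c(k)}$ has the sign of $\det(-B_{c(k)})$;
- $E_c(A^k)=\emptyset$ for all other candidates $c$ of $B$.

By Lemma 2, the type of $A$ is compatible whenever $(A,B)\in\mathcal U_{m,n}$. If no type is compatible, we set $G_B=0$.

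Otherwise, for candidates $c=(I,J)$ of $B$ and compatible types $k$, put
$$q_c(h)=(1-\phi_0)\,q_c(B)+\phi_0\,u_I,\qquad \gamma_k(h)=(1-\phi_3)\,q_{c(k)}(h)+\phi_3\,x^k,\qquad p^k=p^k_{c(k)}.$$
Choose a Lipschitz map $\beta:X\to Y$ that equals $p^k$ near $x^k$ for every compatible $k$.

Player 2 will stop climbing on the compact *waiting sets*
$$Z_c=\{h\le\tfrac1{10},\ x=q_c(h),\ w\in\Delta(J)\}\ \cup\bigcup_{k:\,c(k)=c}\{\tfrac1{10}\le h\le\tfrac12,\ x=\gamma_k(h),\ w=p^k\}.$$
Let $Z=\bigcup_cZ_c$. Let $d_c$ and $d$ be the distances from $(x,y)$ to $Z_c$ and $Z$.

Near $Z_c$ she steers with
$$S_c=\kappa\,N\big(w,\,-\Theta_c^{\mathsf T}(x-q_c(h))-\mathbf 1_{-J}\big)+(1-\kappa)(g(w)-w).$$
To keep different candidates from interfering, let $d'_c$ be the minimum of $1$ and the numbers $d_{c'}$ for $c'\ne c$. Let $\tilde S_c$ be the projection of $S_c$ onto the ball of radius $(d'_c-d_c)_+$ centered at $0$. It is a Lipschitz function, and a non-negative multiple of $S_c$. Finally, put
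$$H=(1-\phi_4)\sum_c\tilde S_c+\phi_4\,(\beta(x)-w),$$
$$G^0=(1-\bar h)\Big[(\tfrac12-\bar h)\,d^3\,(u-w)+H\Big],\qquad G_B=G^0+\delta(h)\,(y-u).\tag{3}$$
Here the *descent rate* $\delta:[0,1]\to[0,1]$ is a Lipschitz function with $\delta(0)=0$. It is chosen in Section 4, using only $B$.

**Observation 7.** *The set $X\times Y$ is forward invariant, $G^0$ vanishes on $Z$, and along orbits*
$$\dot{\bar h}\ \ge\ (1-\bar h)(\tfrac12-\bar h)\,d^3-\delta(h).\tag{4}$$

*Proof.* The field $F$ is a non-negative combination of the vectors $e_i-x$, and $H$ is a non-negative combination of the vectors $e_j-w$. In particular, $H_j\ge0$ whenever $w_j=0$. Together with $\delta(0)=0$, this gives invariance.

While $h\le\frac12$, we have $\dot h=n\dot y_j$ for some $j$ with $w_j=0$. Hence
$$\dot h=(1-h)\big[(\tfrac12-h)\,d^3-\delta(h)+nH_j\big],\tag{5}$$
which gives (4).

Now consider a point of $Z_c$. It has $w\in\Delta(J)$. If $\kappa>0$, then $x=q_c(h)$, and if $\kappa<1$, then $g(w)=w$. So $S_c=0$. For $c'\neq c$ we have $d'_{c'}=0$, so $\tilde S_{c'}=0$. If $\phi_4>0$, then $x=x^k$ and $w=p^k=\beta(x)$ for some $k$. Thus $H=0$ and $G^0=0$. ∎

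## 4 Convergence

Fix $B$. All schedules in this section have compatible types. For a schedule of type $k$, write $c=c(k)=(I,J)$ and $p(h)=p_c(h)$, and define the curve
$$\Gamma(h)=\big(\gamma_k(h),\ (1-h)\,p(h)+hu\big),\qquad 0\le h\le\tfrac12.$$
Since $p(h)\in\partial Y$, the point $\Gamma(h)$ has height $h$ and direction $p(h)$. Therefore $\Gamma\subseteq Z_c$. For Player 1's schedule in a game of $\mathcal U_{m,n}$, the point $\Gamma(0)$ is the Nash equilibrium.

**The Dynamic without Descent.** We first show that both players wait only on $\Gamma$.

**Lemma 8.** *$F$ vanishes on $\Gamma$. Conversely, if $z\in Z_{c'}$ and $F(z)=0$, then $c'=c$ and $z\in\Gamma$.*

*Proof.* The first claim follows from (R2) and $g_k(p^k)=u_I$. For the converse, write $c'=(I',J')$ and consider three ranges of height.

If $h\le\frac1{10}$, then $\kappa=1$, $\operatorname{supp}x=I'$ and $w\in\Delta(J')$. So $F=0$ means that $w\in E_{c'}(a_h)$.

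If $\frac1{10}<h\le\frac3{10}$, then $x=u_{I'}$ and $w\in\mathcal P\cap\Delta(J')$. With $a=a^k(w)$, we have
$$0=\langle a,F\rangle=\kappa|\xi|^2+(1-\kappa)\big(\max_ia_i-\langle x,a\rangle\big).$$
Since $\kappa<1$, we again get $w\in E_{c'}(a_h)$. In both of these ranges, compatibility and (R3) give $c'=c$ and $w=p(h)$, so $z=\Gamma(h)$.

If $h>\frac3{10}$, then $x=\gamma_{k'}(h)$ and $w=p^{k'}$ for some $k'$ with $c(k')=c'$. Here
$$0=F=(1-\phi_3)\big(g_k(w)-u_{I'}\big)+\phi_3\,(x^k-x^{k'}),\qquad \phi_3>0.$$
The point $g_k(w)$ is the barycenter of a face. The choice of the code points therefore forces $k'=k$. ∎

**Lemma 9.** *Every orbit of $(F,G^0)$ converges to a point of $\Gamma$.*

*Proof.* By (4) with $\delta=0$, the function $\bar h$ is non-decreasing. So it equals a constant $h_\infty$ on the $\omega$-limit set $\Omega$, which is compact and invariant.

Suppose that $h_\infty<\frac12$. Then (4) gives $\Omega\subseteq Z$. Along an orbit in $\Omega$, the strategy $y$ is constant, because $G^0=0$ on $Z$. For fixed $y$, only finitely many $x$ have $(x,y)\in Z$. So $x$ is constant too, and $F=0$. Lemma 8 gives $\Omega=\{\Gamma(h_\infty)\}$.

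Suppose that $h_\infty=\frac12$. On $\Omega$ the equations read $\dot x=x^k-x$ and $\dot w=\beta(x)-w$. Their only solution that is bounded for all positive and negative times is $x=x^k$, $w=p^k$. So $\Omega=\{\Gamma(\frac12)\}$. ∎

**Motion near the Curve.** We measure the deviation from $\Gamma$ by
$$D=\big|(x-\gamma_k(h),\ w-p(h))\big|,\qquad V=(1-\phi_2)\,V_0+\phi_2\,D^2.$$
Here $V_0$ is the function of Lemma 4 with $q=q_c(h)$ and $p=p(h)$. It enters only for $h<\frac3{10}$, where $q_c(h)=\gamma_k(h)$.

**Lemma 10.** *For every $L$ there are $\alpha,C,M,r>0$, depending only on $L$ and $B$, such that the following holds for every $L$-schedule and every descent rate. We have $\alpha D^2\le V\le CD^2$ everywhere. Along orbits of $(F,G_B)$, while $D\le r$,*
$$\dot V\le-\alpha V^{3/2}+C\,\delta(h)\sqrt V,\tag{6}$$
$$\frac{d}{dt}\,(h+MV)\le-V^{3/2}-\delta(h)/6.\tag{7}$$

The reason for (7) is that $V$ is of order $\delta$ in steady descent. The climbing term is cubic in the deviation, so it is only of order $\delta^{3/2}$.

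**Choosing the Descent Rate.** Put $\tau_i=2^{-i}$. For $i\ge1$, take the constants of Lemma 10 with $L=L(\tau_{i+1})$. By Observation 6, they are valid at heights $h\ge\tau_{i+1}$ for *every* $A$ of compatible type. Choose $v_i>0$ so that $Mv_i<\tau_i$, and so that $V\le2v_i$ implies $D\le\min\{r,\tau_i\}$ at these heights.

We call a state *$i$-captured* if $\frac34\tau_i\le h\le2\tau_i$ and $V\le v_i$.

**Lemma 11.** *For every $i\ge1$ there is $\delta_i>0$, depending only on $B$, with the following property. Suppose that $\delta$ is positive on $(0,1]$, and that $\delta(h)\le\delta_i$ for $h\le3\tau_i$. Then, for every $A$ of compatible type:*

1. *an orbit from an $i$-captured state reaches an $(i+1)$-captured state;*
2. *an orbit from a state with $\tau_i\le h\le2\tau_i$ reaches an $i$-captured state or, if $i\ge2$, reaches height $2\tau_i$.*

*Proof.* (1) Put $v=\frac12\min\{v_i,v_{i+1}\}$. For small $\delta_i$, inequality (6) gives $\dot V\le-\frac\alpha2V^{3/2}$ whenever $v\le V\le2v_i$ and $\tau_{i+1}\le h\le3\tau_i$. So $V\le v_i$ persists while $h$ stays in this range.

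By (7), $h\le2\tau_i+Mv_i<3\tau_i$ throughout, and $h+MV$ decreases at a rate bounded away from zero. Hence $h$ reaches $\tau_{i+1}$ in finite time. By (4), this takes time at least $\tau_i/(4\delta_i)$. For small $\delta_i$, that is long enough for $V$ to fall to $v$, after which it stays at most $v$. The state on arrival is therefore $(i+1)$-captured.

(2) Suppose that no $\delta_i$ works. Then for every integer $\nu\ge1$ there are a descent rate that is at most $1/\nu$ for $h\le3\tau_i$, a matrix of compatible type, and an orbit $z^\nu$ for which the claim fails.

Along $z^\nu$ we have $h\le2\tau_i$; for $i=1$ this is automatic. By (4), we also have $h\ge\frac34\tau_i$ for times $t\le\nu\tau_i/4$. The orbit is never $i$-captured, so $V>v_i$ at those times.

By Observation 6, these orbit segments are generated by $L(\tau_{i+1})$-schedules. Pass to a subsequence along which the type is constant and the schedules and initial states converge. The segments then converge, uniformly on bounded time intervals, to an orbit of $(F,G^0)$ for the limit schedule. Along this orbit $V\ge v_i$ for all $t\ge0$. This contradicts Lemma 9, since $V=0$ on $\Gamma$. ∎

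Player 2 now takes $\delta(0)=0$ and
$$\delta(\tau_j)=\tau_j\min\{1,\delta_1,\dots,\delta_{j+2}\}\qquad(j\ge0),$$
with linear interpolation in between. This function is non-decreasing and $2$-Lipschitz, and it depends only on $B$. It satisfies the hypothesis of Lemma 11 for every $i$.

*Proof of Theorem 1.* Let $(A,B)\in\mathcal U_{m,n}$. The type of $A$ is compatible, and $\Gamma(0)$ is the equilibrium.

Apply Lemma 10 with $L=10L_A^2$. The function $h+MV$ vanishes only at $\Gamma(0)$, and the right side of (7) is negative at all other points. So the equilibrium is locally asymptotically stable.

Now take any orbit. If its height is always zero, then it is an orbit of $(F_A,G^0)$, and it converges to $\Gamma(0)$ by Lemma 9.

Otherwise, $\tau_i\le h\le2\tau_i$ at some time, for some $i\ge1$. Apply part 2 of Lemma 11 repeatedly. Each time the orbit is not captured, the index drops by one, and at index $1$ it must be captured. So the orbit reaches a $j$-captured state for some $j$.

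By part 1, it then reaches an $\ell$-captured state for every $\ell\ge j$. These states have $h\le2\tau_\ell$ and $D\le\tau_\ell$, so they tend to $\Gamma(0)$. The orbit thus enters the local basin of the equilibrium, and converges to it. ∎

**Square Games.** The construction uses the interior of $Y$ as a workspace. A completely mixed equilibrium lies in that workspace, which is why it has to be treated separately.

**Corollary 12.** *Let $n\ge3$, and consider the $n\times n$ games with a unique equilibrium.*

1. *One uncoupled dynamic is Nash-convergent on those whose equilibrium is not completely mixed, and another on those whose equilibrium is completely mixed.*
2. *If Player 2 is given one additional strictly dominated strategy, a single uncoupled dynamic is Nash-convergent on all of them.*

*Proof.* By Lemma 2, the games of the first kind form $\mathcal U_{n,n}$, so Theorem 1 applies. For the second kind, let $c=([n],[n])$. Use system (1) with $w=y$, $\kappa=1$, $\Theta=\Theta_c^+$, $p=p_c(A)$ and $q=q_c(B)$. Its first equation involves only $A$, and its second only $B$. Lemma 4 gives global asymptotic stability.

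For part 2, Player 1 appends a zero column to $A$. Player 2 appends a constant column smaller than every entry of $B$. The equilibrium is unchanged, and the new game lies in $\mathcal U_{n,n+1}$. ∎

## A Proofs in Section 2

*Proof of Lemma 2.* We use two published results.

- Every bimatrix game has an equilibrium in which each player's support is exactly her set of pure best replies [14].
- In a nondegenerate game with positive payoffs, the indices of the equilibria sum to $1$. The index of an equilibrium with supports $(I,J)$ is $(-1)^{|I|+1}\operatorname{sgn}(\det A_{IJ}\det B_{IJ})$ [17, 19].

(1) By the first result, $\arg\max Ay^*=I$ and $\arg\max B^{\mathsf T}x^*=J$. If $v\in T_J$ and $P_IAv=0$, then $(x^*,y^*+\epsilon v)$ is an equilibrium for small $\epsilon$, so $v=0$. Likewise, $P_JB^{\mathsf T}$ is injective on $T_I$. Hence $|I|=|J|$, and $A_c$ and $B_c$ are invertible.

(2) Every equilibrium of a nearby game is close to $(x^*,y^*)$. Its supports contain $I$ and $J$, and its best replies lie in $I$ and $J$. It therefore solves the indifference equations on $(I,J)$, which have only one solution.

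Now choose a nondegenerate nearby game, and add constants to make its payoffs positive. The signs of $\det A_c$ and $\det B_c$ are unchanged, and the unique equilibrium has index $1$. The matrix $A_{IJ}$ maps Player 2's equilibrium strategy to a positive multiple of $\mathbf 1$. Complete a basis of $T_J$ by that strategy, and the corresponding basis of $T_I$ by $\mathbf 1$. These bases have the same orientation, and in them $A_{IJ}$ is block triangular, with diagonal blocks $A_c$ and a positive scalar. So $\det A_{IJ}$ has the sign of $\det A_c$. The same holds for $B$. Since $\dim T_I=|I|-1$, the index is the sign of $\det A_c\det(-B_c)$.

(3) If $w\in E_{c'}(A)$, then $(q_{c'}(B),w)$ is an equilibrium. So $q_{c'}(B)=x^*$. Comparing supports and best replies gives $c'=c$. ∎

*Proof of Proposition 3.* Let $x\in\Delta(I)$ be close to $x^*$, and put $B'=B-\mathbf 1(x-x^*)^{\mathsf T}B$. Then $B'^{\mathsf T}x=B^{\mathsf T}x^*$. By Lemma 2, $(x,y^*)$ is the unique equilibrium of $(A,B')$, so $F_A(x,y^*)=0$. Likewise, $G_B(x^*,y)=0$ for $y\in\Delta(J)$ close to $y^*$.

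By forward invariance, the components of the field outside $I$ and $J$ are non-negative on $\Delta(I)\times\Delta(J)$. They vanish at the equilibrium, so their derivatives along this face vanish there. The Jacobian thus maps the nonzero space $T_I\times T_J$ to itself. Its diagonal blocks on that space are zero, so its trace there is zero. ∎

## B Proofs in Section 3

*Proof of Lemma 4.* Put $\hat x=x-q$ and $\hat w=w-p$. Let $x_{-I}$ and $w_{-J}$ be the total masses outside $I$ and $J$. For $i\in I$ and $j\in J$, the excess payoffs are
$$a_i-\langle x,a\rangle=(\Theta\hat w)_i-\langle q,\Theta\hat w\rangle+x_{-I}-\langle\hat x,\Theta\hat w\rangle,$$
$$b_j-\langle w,b\rangle=-(\Theta^{\mathsf T}\hat x)_j+\langle p,\Theta^{\mathsf T}\hat x\rangle+w_{-J}+\langle\hat x,\Theta\hat w\rangle.\tag{8}$$
Outside $I$ and $J$ they equal $-1+O(D)$. This gives part 2 and the upper bound in part 1.

For the lower bound, maximize the two expressions over $i$ and $j$ and add them. The bilinear terms cancel. Since $\Theta\hat w\in T_I$ and $\Theta^{\mathsf T}\hat x\in T_J$, we get
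$$|\xi|+|\zeta|\ \ge\ \frac{|P_J\hat w|+|P_I\hat x|}{L\sqrt m}+x_{-I}+w_{-J}.$$
Moreover, $|\hat w|\le|P_J\hat w|+2w_{-J}$, and similarly for $\hat x$. This proves part 1.

The function $V_0$ is $C^1$, so $\dot V_0$ is affine in $\kappa$. It suffices to prove part 3 for $\kappa=1$ and $\kappa=0$. Along any motion,
$$\tfrac12\tfrac{d}{dt}|\xi|^2=\langle N(x,a),\dot a\rangle-\Big(\sum_i\xi_i\Big)\langle\dot x,a\rangle.$$
For $\kappa=1$, the first term is $\langle\dot x,\Theta\dot w\rangle$, and it cancels against the corresponding term for $\zeta$. Since $\langle\dot x,a\rangle=|\xi|^2$, we obtain
$$\tfrac12\dot V_0\le-|\xi|^3-|\zeta|^3\le-V_0^{3/2}/\sqrt2.$$

For $\kappa=0$, the deviations $\hat x$ and $\hat w$ decay at rate $1$. Each expression $E$ in (8) is a linear plus a bilinear function of them, so $\dot E=-E+O(D^2)$. By parts 1 and 2, $\frac12\dot V_0=-V_0+O(V_0^{3/2})$ for small $D$. ∎

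*Proof of Lemma 5.* Let $A_s$, $s\in[0,1]$, be a Lipschitz path within type $k$ from $A$ to $A^k$. Put $p_c(s)=p_c(A_s)$. These points are Lipschitz in $s$, because they solve invertible linear systems. For fixed $s$ they are distinct, because $p_c(s)$ determines $c$.

For each candidate $c$, define a Lipschitz path of isomorphisms $M_c(\sigma):T_J\to T_I$, $\sigma\in[0,2]$. On $[0,1]$, let $M_c(\sigma)=(A_\sigma)_c$. On $[1,2]$, use a fixed path from $A^k_c$ to $\Theta_c$ that depends only on $k$ and $c$. Such a path exists because the two determinants have the same sign.

Call a radius $r$ *safe* at $s$ if the following hold for the closed balls in $Y$ of radius $3r$ around the points $p_c(s)$:

- the balls are pairwise disjoint;
- on the ball of $c$, we have $w_j>0$ for $j\in J$, and every entry of $A_sw$ outside $I$ is smaller than every entry in $I$.

Safety is an open condition that persists when $r$ decreases, and all small radii are safe. Fix a safe radius $r^k$ for $A^k$. By compactness, there is a positive Lipschitz function $r(s)$, safe at every $s$, with $r(1)=r^k$.

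Outside the balls, put $a_s(w)=A_sw$. In the ball of $c$, let $\varrho=|w-p_c(s)|/r(s)\in[0,3]$ and put
$$a_s(w)=\lambda A_sw+(1-\lambda)\big[M_c(\sigma)P_J(w-p_c(s))-\mathbf 1_{-I}\big],$$
$$\lambda=(\varrho-2)_+,\qquad \sigma=s+(2-s)\min\{1,(2-\varrho)_+\}.$$
This is Lipschitz in $(s,w)$, and it equals the model payoff for $\varrho\le1$. So (R1) and (R2) hold for large $L$. The map $a^k:=a_1$ depends only on $k$.

We claim that $E_{c'}(a_s)=E_{c'}(A_s)$ for every support pair $c'=(I',J')$. Only points $w\in\Delta(J')$ in the ball of some candidate $c$ need checking. At such a point, every entry of $a_s(w)$ outside $I$ is smaller than the mean of the entries in $I$. So $\arg\max a_s(w)\subseteq I$, and the same holds for $A_sw$.

Also $J'\supseteq J$, and hence $|I'|\ge|I|$. Membership in either set therefore forces $c'=c$. For $w\in\Delta(J)$ in this ball,
$$P_Ia_s(w)=M_c(\sigma)(w-p_c(s)),$$
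where we used that $\sigma=s$ whenever $\lambda>0$. This vanishes only at $w=p_c(s)$, which proves the claim.

Finally, the gap in (R3) is continuous in $(s,w)$, and on $\Delta(J)$ it vanishes exactly on $E_c(a_s)$. For a candidate $c$ and $\varrho\le1$, it is at least $|w-p_c(s)|/\sqrt m$. In the remaining cases of (R3), it is bounded away from zero by compactness. So (R3) holds for large $L$. ∎

## C Proofs in Section 4

*Proof of Lemma 10.* All constants below depend only on $L$ and $B$. The coordinates of $q_c(h)$ on $I$ are bounded below in terms of $B$. So the comparison of $V$ with $D^2$ follows from Lemma 4. Note also that $d\le d_c\le D$, because $\Gamma(\bar h)\in Z_c$.

*The fields near $\Gamma$.* By Lemma 8, $\Gamma$ is disjoint from every $Z_{c'}$ with $c'\ne c$. By compactness of the set of $L$-schedules, their distance is bounded below uniformly. Moreover, $|S_c|\le CD$, because $S_c$ is Lipschitz and vanishes on $Z_c$. So for small $r$, the bound $D\le r$ implies that $\tilde S_c=S_c$ and that $\tilde S_{c'}=0$ for $c'\neq c$.

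Shrink $r$ so that, when $D\le r$:

- the formula in (R2) and the conclusions of Lemma 4 apply;
- $g(w)=p^k$ and $g_k(w)=u_I$ if $h\ge\frac1{10}$;
- $\beta(x)=p^k$ if $h\ge\frac4{10}$;
- $h\le\frac23$, and the smallest coordinates of $w$ lie outside $J$.

By compatibility, both players use the same $\Theta_c$. For $h\le\frac3{10}$, the pair $(F,H)$ is then the model field (1), with $q=q_c(h)$, $p=p(h)$ and $\kappa=\kappa(h)$. For $h\ge\frac2{10}$, it equals $(\gamma_k(h)-x,\ p(h)-w)$.

Consider the derivative of $V$ along $(F,H)$ in the variables $(x,w)$, with $h$ frozen. Lemma 4 bounds the derivative of $V_0$. Where $\phi_2>0$, the derivative of $D^2$ is $-2D^2$. So the frozen derivative of $V$ is at most $-\alpha V^{3/2}$, for a suitable $\alpha>0$.

*The actual motion.* Suppose first that $h\le\frac12$. The zero coordinates $j$ of $w$ lie outside $J$, and $H_j=0$ there by part 2 of Lemma 4. So (5) and (3) give
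$$\dot h=(1-h)\big[(\tfrac12-h)\,d^3-\delta\big],\qquad \dot w=H.$$

Suppose next that $h>\frac12$. All functions of the height that enter $V$ are then constant, and $\dot w=H+2\delta(y-u)$. At a smallest coordinate $j$, we have $H_j=-w_j\le0$. So $\dot h\le-(1-h)\delta$.

In both cases,
$$\dot h\le D^3-\delta/3,\qquad |\dot{\bar h}|\le D^3+\delta,\qquad |\dot w-H|\le C\delta.$$

The functions $V_0$ and $D^2$ are squared norms of Lipschitz functions of $(x,w,\bar h)$. Hence the local Lipschitz constant of $V$ in these variables is at most $C\sqrt V$. It follows that
$$\dot V\le-\alpha V^{3/2}+C\sqrt V\,(D^3+\delta).$$
For small $r$, the term $C\sqrt V\,D^3=O(V^2)$ is absorbed by halving $\alpha$. This proves (6).

Finally, let $C'$ satisfy $D^3\le C'V^{3/2}$, and put $M=(C'+1)/\alpha$. Shrink $r$ so that $MC\sqrt V\le\frac16$ when $D\le r$. Then
$$\frac d{dt}(h+MV)\le(C'-M\alpha)\,V^{3/2}-\frac\delta3+MC\,\delta\sqrt V\le-V^{3/2}-\frac\delta6,$$
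which is (7). ∎
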